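\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.35in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Generalised Second-Order\\ Boltzmann-Gibbs Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the second-order Boltzmann-Gibbs principle of Gon\c{c}alves, Ricciuti and Sch\"utz, which concerns exclusion processes whose stationary measures are correlated and only approximately invariant under swaps. The multi-scale analysis is replaced by a single estimate, on the cost of moving one factor in a product of two occupation variables. The extra hypothesis attached to the sharper of the two original bounds is not needed. We also show that the original statement fails in two ranges of box sizes, and we prove it for all box sizes with the two correction terms that these failures force.
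\end{abstract}

\tableofcontents

\section{Introduction}

The \textit{Boltzmann-Gibbs principle} of Brox and Rost \cite{br84} says that, after integration in time, the fluctuations of a local observable in a conservative system are those of a multiple of the density. Its \textit{second-order} version, due to Gon\c{c}alves and Jara \cite{gj14}, identifies the next term as a quadratic function of the density. It is the central estimate in the derivation of energy solutions of the stochastic Burgers equation; see \cite{ds26,gab26} for recent versions adapted to other dynamics.

The proof in \cite{gj14} doubles the size of a box repeatedly, and relies on a spectral gap and on the equivalence of ensembles. For polynomial observables and product measures, \cite{gjs17} removed these two inputs and kept the doubling. Gon\c{c}alves, Ricciuti and Sch\"utz \cite{grs25} then treated measures with correlations of order $N^{-\beta}$, whose weights change by a factor $1+O(N^{-\alpha})$ under a swap. Their proof consists of a one-block estimate, a two-block estimate, a renormalisation step and a five-term decomposition at an intermediate scale. The error caused by the swaps has to be carried through all of these.

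Here we prove their main result, \cite[Theorem 2.1]{grs25}, without estimating any block average. The product of two block averages is the mean of the monomials $\bar\eta_{x-i}\bar\eta_{x+j}$, and each such monomial is already a good replacement for $\bar\eta_x\bar\eta_{x+1}$. It is reached by moving first one factor and then the other, and on the torus these two moves are instances of the same estimate. The swap error therefore appears only once. The Cauchy-Schwarz inequality is enough to get the first bound of \cite{grs25}. The second bound follows from one covariance count, because translation invariance makes the swap error centred.

Two ingredients are borrowed. The first is to collect all the terms attached to a given bond \textit{before} applying the Cauchy-Schwarz inequality. This is how Jara and Moreno Flores \cite[Section 4]{jmf19}, \cite[Section 5]{jmf20} avoid the doubling for interacting diffusions with product stationary measures, and theirs is the closest earlier argument; a similar grouping is used by Jara and Menezes \cite{jm18}. The second is the splitting of a gradient with the weights $(1\pm\sigma_z)/2$ used below, which comes from \cite{grs25}. What we add is the reduction to a single move and the resulting treatment of the swap error. The only dynamical input is the classical Kipnis-Varadhan bound, and we include a proof of the case we need.

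Theorem 2.1 of \cite{grs25} cannot be proved verbatim, because it is false in two ranges. Both of its bounds fail when the two boxes overlap on the torus, and the sharper one can also fail for small boxes. In both cases the \textit{mean} of the time integral is too large, as we show in Appendix \ref{sec:example}. For disjoint boxes we prove the first bound as stated, and the second as stated for the variance, so that the mean is the only obstruction. For all box sizes we prove both bounds with explicit corrections. These corrections do not affect boxes of size $\eps N$, which are the ones used for scaling limits. We do not revisit the application to the Katz-Lebowitz-Spohn model in \cite{grs25}, whose degenerate rates require a separate argument.

\section{Statement of Results}

\subsection{Assumptions}

Let $\TT_N=\mathbb{Z}/N\mathbb{Z}$ and $\Omega_N=\{0,1\}^{\TT_N}$, and fix $a>0$. We consider a conservative Markov process $\{\eta_{sN^a},s\ge0\}$ on $\Omega_N$ with generator $N^a\mathcal{L}^N$, started from a stationary measure $\nu=\nu^N_\rho$. We write $E$ for expectation under $\nu$ and $\EE$ for expectation under the law of the process. The configuration $\eta^{z,z+1}$ is $\eta$ with the values at $z$ and $z+1$ exchanged, and
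\[
\sigma_z(\eta):=\frac{\nu(\eta^{z,z+1})}{\nu(\eta)}.
\]
This quotient presupposes that the support of $\nu$ is stable under swaps, and all functions are read on that support. The hypotheses are those of \cite{grs25}.

\begin{enumerate}
\item[] \textbf{Assumption 1 (Stationary Measure).} The measure $\nu$ is translation invariant. Put $\rho_N:=E[\eta_0]$ and $\bar\eta_x:=\eta_x-\rho_N$. There are $\alpha>0$, an integer $m\ge1$ and a polynomial $P$, all independent of $N$, such that, uniformly in $z$ and $\eta$,
\[
\sigma_z=1+N^{-\alpha}P(\bar\eta_{z-m},\dots,\bar\eta_{z+m})+O(N^{-2\alpha}).
\]

\item[] \textbf{Assumption 2 (Correlations).} There is $\beta>0$ such that, for each $k\ge2$ and all distinct sites $x_1,\dots,x_k$, we have $|E[\bar\eta_{x_1}\cdots\bar\eta_{x_k}]|\le C_kN^{-\beta}$.

\item[] \textbf{Assumption 3 (Dirichlet Form).} There are $\delta>0$ and a function $q^N_{0,1}:\Omega_N\to[\delta,1/\delta]$, with translates $q^N_{z,z+1}$, such that
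\[
D(f):=-E[f\mathcal{L}^Nf]=\sum_{z\in\TT_N}E\Big[q^N_{z,z+1}(\eta)\big(f(\eta^{z,z+1})-f(\eta)\big)^2\Big].
\]
\end{enumerate}

In \cite{grs25} there is also an Assumption 1a, on the polynomial that gives the leading order of $(\sigma_z-1)(\bar\eta_z-\bar\eta_{z+1})$. Its formal statement requires this polynomial to be non-constant, and the accompanying discussion requires its constant term to vanish. Our proof uses neither property.

Throughout, $C$ and the constants implicit in $\lesssim$ and $O(\cdot)$ depend only on the data in Assumptions 1--3.

\subsection{Main Result}

For a real function $G$ on the continuous torus, write
\[
G_x:=G\Big(\frac xN\Big),\qquad \|G\|^2:=\frac1N\sum_{x\in\TT_N}G_x^2,\qquad \langle G\rangle:=\frac1N\sum_{x\in\TT_N}G_x.
\]
We use the same notation for functions on $\TT_N$. Note that $|\langle G\rangle|\le\langle|G|\rangle\le\|G\|$. For an integer $1\le L\le N$, let
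\[
\overleftarrow{\eta}^L_x:=\frac1L\sum_{i=1}^L\bar\eta_{x-i},\qquad
\overrightarrow{\eta}^L_x:=\frac1L\sum_{j=1}^L\bar\eta_{x+j},\qquad
W_L:=\sum_{x\in\TT_N}G_x\big\{\bar\eta_x\bar\eta_{x+1}-\overleftarrow{\eta}^L_x\,\overrightarrow{\eta}^L_x\big\}.
\]
Finally, for $F:\Omega_N\to\mathbb{R}$, let $I_t(F):=\int_0^tF(\eta_{sN^a})\,ds$.

\begin{theorem}[Generalised Second-Order Boltzmann-Gibbs Principle]\label{thm:main}
Let Assumptions 1, 2 and 3 hold. Let $1\le L\le N$ and $t>0$, let $G$ be arbitrary, and put $\Delta:=t^2\|G\|^2\mathbf{1}_{\{L\ge N/2\}}$. Then:
\begin{enumerate}[i)]
\item we have
\begin{equation}\label{eq:main1}
\EE\big[I_t(W_L)^2\big]\lesssim t\|G\|^2L\Big\{\frac1{N^{a-1}}+\frac1{N^{a+\beta-2}}+\frac t{N^{2\alpha-2}}+\frac t{N^{2\alpha+\beta-3}}\Big\}+\Delta;
\end{equation}
\item we also have
\begin{equation}\label{eq:main2}
\begin{split}
\EE\big[I_t(W_L)^2\big]\lesssim{}& t\|G\|^2L\Big\{\frac1{N^{a-1}}+\frac1{N^{a+\beta-2}}+\frac t{N^{2\alpha-1}}+\frac t{N^{2\alpha+\beta-3}}+\frac t{N^{4\alpha-3}}\Big\}\\
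&+\frac{t^2\langle G\rangle^2}{N^{2\alpha-2}}+\Delta,
\end{split}
\end{equation}
and $\Var(I_t(W_L))$ satisfies \eqref{eq:main2} without the term containing $\langle G\rangle$.
\end{enumerate}
\end{theorem}

For comparison, \cite[Theorem 2.1]{grs25} asserts for all $1\le L\le N$ and $t>0$ that
\begin{equation}\label{eq:old1}
\EE\big[I_t(W_L)^2\big]\lesssim t\|G\|^2L\Big\{\frac1{N^{a-1}}+\frac1{N^{a+\beta-2}}+\frac t{N^{2\alpha-2}}+\frac t{N^{2\alpha+\beta-3}}+\frac t{N^{3\alpha-3}}\Big\}
\end{equation}
and, under Assumption 1a, that
\begin{equation}\label{eq:old2}
\EE\big[I_t(W_L)^2\big]\lesssim t\|G\|^2L\Big\{\frac1{N^{a-1}}+\frac1{N^{a+\beta-2}}+\frac t{N^{2\alpha-1}}+\frac t{N^{2\alpha+\beta-3}}+\frac t{N^{3\alpha-3}}\Big\}.
\end{equation}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:main} gives the following, always without Assumption 1a.
\begin{enumerate}[i)]
\item If $L<N/2$, then \eqref{eq:old1} holds, even without its last term.
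\item If $L<N/2$, then \eqref{eq:old2} holds for the variance. Hence it holds for the second moment exactly when it holds for the squared mean. This is so if $\langle G\rangle=0$, as for any discrete gradient. It is also so if $L\ge c\min\{N,N^{\alpha-1},N^{\beta-1}\}$, with a constant depending on $c>0$, since the term containing $\langle G\rangle$ is then absorbed by the others.
\item If $L\ge N/2$, $a\le2$ and $t\le T$, then $\Delta\le2Tt\|G\|^2LN^{1-a}$. So \eqref{eq:old1} and \eqref{eq:old2} both hold, with a constant depending on $T$.
\end{enumerate}
\end{remark}

Neither of the two correction terms in Theorem \ref{thm:main} can be dropped.

\begin{proposition}\label{prop:example}
For each $\alpha>0$ there is a model satisfying Assumptions 1, 1a, 2 and 3, with $a=2$ and $\beta=\alpha$, for which the following holds with $G\equiv1$ as $N\to\infty$.
\begin{enumerate}[i)]
\item If $L\le N/4$, then $\EE[I_t(W_L)]=(\frac14+o(1))\,tN^{1-\alpha}$. In particular, \eqref{eq:old2} fails for $\alpha=\frac43$ and $t=L=1$.
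\item If $\alpha=3$, then $\EE[I_t(W_N)]=-(\frac14+o(1))\,t$. Moreover, for every choice of $L=L_N\in[N/2,N]$, neither \eqref{eq:old1} nor \eqref{eq:old2} holds uniformly in $t$ and $N$.
\end{enumerate}
\end{proposition}

On the diffusive scale we recover both parts of \cite[Corollary 2.3]{grs25}, with the condition $\alpha\ge\frac43$ relaxed to $\alpha>1$.

\begin{corollary}
Let Assumptions 1, 2 and 3 hold with $a=2$, $\alpha>1$, $\beta\ge1$ and $2\alpha+\beta\ge4$. If $\|G\|$ is bounded in $N$, then for each $t>0$,
\[
\lim_{\eps\to0}\limsup_{N\to\infty}\EE\big[I_t(W_{\lfloor\eps N\rfloor})^2\big]=0.
\]
\end{corollary}

Indeed, for $\eps<\frac12$ the right-hand side of \eqref{eq:main2} is $\lesssim\|G\|^2\{\eps t(1+t)+t^2N^{2-2\alpha}\}$.

\section{Proof of the Generalised Second-Order Boltzmann-Gibbs Principle}

We split the gradient across the bond $\{z,z+1\}$ as
\[
d_z:=\eta_z-\eta_{z+1}=d_z\frac{1+\sigma_z}2+r_z,\qquad r_z:=d_z\frac{1-\sigma_z}2.
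\]
The first part is controlled by the dynamics. The second part is the swap error, and $|r_z|\lesssim N^{-\alpha}$ by Assumption 1. Item i) of Theorem \ref{thm:main} does not use Section \ref{sec:static}.

\subsection{Integration by Parts}

\begin{lemma}\label{lem:dynamic}
For each $z\in\TT_N$, let $h_z:\Omega_N\to\mathbb{R}$ depend on neither $\eta_z$ nor $\eta_{z+1}$. Put $V:=\frac12\sum_zh_zd_z(1+\sigma_z)$ and $H:=\sum_zE[h_z^2]$. Then $E[V]=0$ and
\[
\EE\big[I_t(V)^2\big]\le\frac{tH}{2\delta N^a}.
\]
\end{lemma}

\begin{proof}
The change of variables $\eta\mapsto\eta^{z,z+1}$ preserves $h_z$ and changes the sign of $d_z$. Hence $E[h_zd_z\sigma_zf]=-E[h_zd_zf(\eta^{z,z+1})]$ for every $f$, and so
\[
E[Vf]=\frac12\sum_zE\big[h_zd_z\big(f(\eta)-f(\eta^{z,z+1})\big)\big].
\]
Taking $f=1$ gives $E[V]=0$. The Cauchy-Schwarz inequality and Assumption 3 give
\begin{equation}\label{eq:dual}
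E[Vf]\le\sqrt{KN^aD(f)},\qquad K:=\frac H{4\delta N^a}.
\end{equation}

It remains to apply the Kipnis-Varadhan bound (cf.\ \cite[Lemma 2.4]{klo12}), which at a fixed time is a standard energy estimate. Let $u_s:=\int_0^se^{vN^a\mathcal{L}^N}V\,dv$ and $X:=\int_0^tE[Vu_s]\,ds$. By stationarity and the Markov property, $\EE[I_t(V)^2]=2X$. Since $\partial_su_s=V+N^a\mathcal{L}^Nu_s$ and $u_0=0$,
\[
0\le\tfrac12E[u_t^2]=X-\int_0^tN^aD(u_s)\,ds.
\]
Together with \eqref{eq:dual}, this gives $X\le\int_0^t\sqrt{KN^aD(u_s)}\,ds\le\sqrt{KtX}$. Thus $X\le Kt$.
\end{proof}

\subsection{The Swap Error}\label{sec:static}

Let $B_z:=\{z-m,\dots,z+m\}$.

\begin{lemma}\label{lem:static}
The following holds.
\begin{enumerate}[i)]
\item If $f$ and $f'$ are bounded by $M$ and depend on disjoint sets of at most $M$ sites each, then $|\Cov(f,f')|\le C(M)N^{-\beta}$.
\item We can write $r_z=N^{-\alpha}p_z+O(N^{-2\alpha})$, where $p_z$ depends only on the sites in $B_z$, $|p_z|\lesssim1$ and $E[p_z]=0$.
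\item Call $(x',z')$ \emph{close} to $(x,z)$ if both $x'$ and $z'$ are within distance $3m$ of $\{x,z\}$. Unless each of the two pairs is close to the other, $|\Cov(\bar\eta_xp_z,\bar\eta_{x'}p_{z'})|\lesssim N^{-\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) A function $u$ of one occupation variable equals $\rho_Nu(1)+(1-\rho_N)u(0)+(u(1)-u(0))\bar\eta_x$. So $f$ and $f'$ are combinations of the monomials $\bar\eta_A:=\prod_{x\in A}\bar\eta_x$, with coefficients bounded by $2^MM$. For disjoint non-empty $A$ and $A'$, Assumption 2 and $E[\bar\eta_x]=0$ give $E[\bar\eta_{A\cup A'}]-E[\bar\eta_A]E[\bar\eta_{A'}]=O(N^{-\beta})$.

ii) Translation invariance gives $E[d_z]=0$, and Lemma \ref{lem:dynamic} gives $E[d_z(1+\sigma_z)]=0$. Hence $E[r_z]=0$. By Assumption 1, $r_z=N^{-\alpha}\tilde p_z+O(N^{-2\alpha})$, where $\tilde p_z:=-\frac12d_zP(\bar\eta_{z-m},\dots,\bar\eta_{z+m})$. Taking expectations, we find $E[\tilde p_z]=O(N^{-\alpha})$, so $p_z:=\tilde p_z-E[\tilde p_z]$ works.

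iii) By symmetry, we may assume that one of $x',z'$ is at distance more than $3m$ from $\{x,z\}$. If $x'\in B_{z'}$, then $z'$ is at distance more than $2m$ from $\{x,z\}$. So $B_{z'}$ is disjoint from $\{x\}\cup B_z$, and i) applies directly. If $x'\notin B_{z'}$, consider the factor $\bar\eta_{x'}$ or $p_{z'}$ attached to the distant point. It is centred and shares no site with the other three factors. By i), both $E[\bar\eta_xp_z\bar\eta_{x'}p_{z'}]$ and $E[\bar\eta_{x'}p_{z'}]$ are $O(N^{-\beta})$.
\end{proof}

\subsection{Moving One Factor}

\begin{proposition}\label{prop:move}
Let $g:\TT_N\to\mathbb{R}$, let $1\le L\le N$, and let $j,k\in\{1,\dots,N-1\}$ satisfy $|j-k|\le L$. Put
\[
F:=\sum_{x\in\TT_N}g_x\,\bar\eta_x\,(\bar\eta_{x+j}-\bar\eta_{x+k}).
\]
Then the conclusions of Theorem \ref{thm:main} hold with $F$, $g$ and $0$ in place of $W_L$, $G$ and $\Delta$.
\end{proposition}

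\begin{proof}
We may assume that $j<k$. Let $J:=\{j,\dots,k-1\}$, so that $|J|\le L$. We telescope and collect the terms attached to each bond:
\[
F=\sum_x\sum_{n\in J}g_x\bar\eta_xd_{x+n}=\sum_zh_zd_z,\qquad h_z:=\sum_{n\in J}g_{z-n}\bar\eta_{z-n}.
\]
Since $J\subset\{1,\dots,N-2\}$, the function $h_z$ involves neither $\eta_z$ nor $\eta_{z+1}$. By Assumption 2 and the Cauchy-Schwarz inequality, $E[h_z^2]\lesssim(1+LN^{-\beta})\sum_{n\in J}g_{z-n}^2$. Summing over $z$ and using $L\le N$, we get
\begin{equation}\label{eq:H}
H=\sum_zE[h_z^2]\lesssim\|g\|^2L\,(N+N^{2-\beta}).
\end{equation}
Now write $F=V+R$, with $V$ as in Lemma \ref{lem:dynamic} and $R:=\sum_zh_zr_z$. That lemma gives
\begin{equation}\label{eq:V}
\EE\big[I_t(V)^2\big]\lesssim t\|g\|^2L\,(N^{1-a}+N^{2-a-\beta}).
\end{equation}
By stationarity and the Cauchy-Schwarz inequality in time, $\EE[I_t(R)^2]\le t^2E[R^2]$ and $\Var(I_t(R))\le t^2\Var(R)$. So only static bounds on $R$ remain.

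\medskip
i) By $|r_z|\lesssim N^{-\alpha}$ and the Cauchy-Schwarz inequality in $z$,
\[
E[R^2]\lesssim N^{1-2\alpha}H\lesssim\|g\|^2L\,(N^{2-2\alpha}+N^{3-2\alpha-\beta}).
\]
With \eqref{eq:V}, this proves \eqref{eq:main1} for $F$.

\medskip
ii) By Lemma \ref{lem:static} ii), we have $R=N^{-\alpha}S+R'$, where
\[
S:=\sum_{(x,z):\,z-x\in J}g_x\bar\eta_xp_z,\qquad |R'|\lesssim N^{-2\alpha}\sum_z|h_z|.
\]
As in i), $E[(R')^2]\lesssim N^{1-4\alpha}H\lesssim\|g\|^2LN^{3-4\alpha}$. To bound $\Var(S)$, note that at most $(12m+2)^2$ pairs are close to a given one. For mutually close pairs we bound the covariance by a constant and use $2|g_xg_{x'}|\le g_x^2+g_{x'}^2$. For all other pairs we use Lemma \ref{lem:static} iii). This gives
\[
\Var(S)\lesssim L\sum_xg_x^2+N^{-\beta}\Big(L\sum_x|g_x|\Big)^2\le\|g\|^2L\,(N+N^{3-\beta}).
\]
Therefore
\[
\Var(R)\lesssim\|g\|^2L\,(N^{1-2\alpha}+N^{3-2\alpha-\beta}+N^{3-4\alpha}),
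\]
which together with \eqref{eq:V} is the claimed bound on the variance.

For the mean, $E[V]=0$ and translation invariance give
\[
E[F]=E[R]=N\langle g\rangle\sum_{n\in J}E[\bar\eta_0r_n].
\]
At most $2m+1$ values of $n$ have $0\in B_n$, and each of them contributes $O(N^{-\alpha})$ to the sum. By Lemma \ref{lem:static} i) and ii), every other value contributes $O(N^{-\alpha-\beta}+N^{-2\alpha})$. Using $|\langle g\rangle|\le\|g\|$ and $L\le N$, we obtain
\[
E[F]^2\lesssim\langle g\rangle^2N^{2-2\alpha}+\|g\|^2L\,(N^{3-2\alpha-\beta}+N^{3-4\alpha}).
\]
Since $\EE[I_t(F)^2]=\Var(I_t(F))+t^2E[F]^2$, this proves \eqref{eq:main2} for $F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Expanding the two averages, we have $W_L=L^{-2}\sum_{i,j=1}^LW_{i,j}$, where
\begin{align*}
W_{i,j}&:=\sum_xG_x\,(\bar\eta_x\bar\eta_{x+1}-\bar\eta_{x-i}\bar\eta_{x+j})\\
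&\phantom{:}=\sum_xG_x\,\bar\eta_x\,(\bar\eta_{x+1}-\bar\eta_{x+j})+\sum_yG_{y-j}\,\bar\eta_y\,(\bar\eta_{y-j}-\bar\eta_{y-i-j}).
\end{align*}
If $i+j<N$, both sums have the form treated in Proposition \ref{prop:move}. The offsets are $1$ and $j$ in the first sum, and $N-j$ and $N-i-j$ in the second. Translating $G$ changes neither $\|G\|$ nor $\langle G\rangle$. When $L<N/2$, every pair has $i+j<N$, and the theorem follows from the triangle inequality for the $L^2$ norm and for the standard deviation.

Now let $L\ge N/2$. If $i+j>N$ and $j<N$, Proposition \ref{prop:move} still applies to both sums. The offsets in the second sum are now $N-j$ and $2N-i-j$, which lie in $\{1,\dots,N-1\}$ and differ by $N-i<j\le L$. This leaves the pairs with $i+j=N$ or $j=N$, of which there are at most $2L$. Since $|W_{i,j}|\le2N\|G\|$, their total contribution to $W_L$ is at most $4N\|G\|/L\le8\|G\|$ in absolute value. This accounts for $\Delta$ and completes the proof.
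\end{proof}

\appendix

\section{On the Necessity of the Correction Terms}\label{sec:example}

This appendix is not used in the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $N\ge4$, $\theta:=N^{-\alpha}$ and $s_x:=2\eta_x-1$, and consider the Ising measure
\[
\nu(\eta)\propto\prod_{x\in\TT_N}(1+\theta s_xs_{x+1}).
\]
It is translation invariant. By symmetry $\rho_N=\frac12$, so $\bar\eta_x=s_x/2$. We have
\[
\sigma_z=\frac{(1+\theta s_{z-1}s_{z+1})(1+\theta s_zs_{z+2})}{(1+\theta s_{z-1}s_z)(1+\theta s_{z+1}s_{z+2})}
=1+\theta(s_z-s_{z+1})(s_{z+2}-s_{z-1})+O(\theta^2),
\]
so Assumption 1 holds. Moreover,
\[
(\sigma_z-1)d_z=\theta(1-s_zs_{z+1})(s_{z+2}-s_{z-1})+O(\theta^2).
\]
The leading polynomial is non-constant and has no constant term, so Assumption 1a holds in both of its readings. Let $\mathcal{L}^N$ swap the values at $z$ and $z+1$ at rate $\sigma_z^{1/2}$. This dynamics is reversible for $\nu$, and Assumption 3 holds with $q^N_{z,z+1}=\frac12\sigma_z^{1/2}$.

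To compute the correlations, expand the product defining $\nu$ as a sum over sets of bonds. A set contributes to $E[\prod_{x\in A}s_x]$ only if $A$ is the set of sites that meet exactly one of its bonds. There is no such set if $|A|$ is odd, and there are two complementary ones if $|A|$ is even. For non-empty $A$ of even size we thus get
\[
E\Big[\prod_{x\in A}s_x\Big]=\frac{\theta^k+\theta^{N-k}}{1+\theta^N}\qquad\text{for some }1\le k\le N-1.
\]
This gives Assumption 2 with $\beta=\alpha$. It also gives
\[
c(k):=E[\bar\eta_0\bar\eta_k]=\frac{\theta^k+\theta^{N-k}}{4(1+\theta^N)},\qquad0\le k\le N.
\]
Extend $c$ periodically. For $G\equiv1$ we have $\EE[I_t(W_L)]=tE[W_L]$ and
\[
E[W_L]=Nc(1)-\frac N{L^2}\sum_{i,j=1}^Lc(i+j).
\]

i) If $L\le N/4$, then $2\le i+j\le N-2$, so $E[W_L]=N(\theta/4+O(\theta^2))$. For $\alpha=\frac43$ and $t=L=1$, the left-hand side of \eqref{eq:old2} is therefore at least of order $N^{-2/3}$. The right-hand side is $O(N^{-1})$.

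ii) Let $\alpha=3$. For $L=N$ we get $E[W_N]=Nc(1)-\sum_{k=0}^{N-1}c(k)\to-\frac14$. For any $L\ge N/2$, at least one pair has $i+j=N$. Since $c\ge0$, $c(N)=\frac14$ and $c(1)\le\theta/2$, it follows that
\[
E[W_L]\le\frac1{2N^2}-\frac1{4N}\le-\frac1{8N}.
\]
Hence $\EE[I_t(W_L)^2]\ge t^2/(64N^2)$, whereas the right-hand sides of \eqref{eq:old1} and \eqref{eq:old2} are $O(t+t^2N^{-3})$. Taking $t=N^3$ contradicts both bounds.
\end{proof}

\begin{remark}
The mean in item i) comes from $E[\bar\eta_0r_1]$, where the swap error overlaps the factor that stays in place. No such overlap occurs if the leading term of $\sigma_z$ depends only on $\eta_z$ and $\eta_{z+1}$. That is the case to which the computation in \cite[Lemma 3.1]{grs25} is reduced.
\end{remark}

\end{document}
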